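\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\cp}{{\mathfrak c}}
\newcommand{\bo}{{\boldsymbol\omega}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

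\begin{document}

\title[Theta asymptotics for Bargmann-Toeplitz operators]
{Theta function asymptotics for the eigenvalues of sign-indefinite Bargmann-Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Toeplitz operators in the Fock space whose symbol is supported on finitely many disjoint Lipschitz domains and has its own sign on each of them. For two domains with disjoint convex hulls, Pushnitski and Rozenblum estimated the logarithms of the positive and negative eigenvalues up to constant factors. We determine the eigenvalues themselves up to a factor $1+o(1)$, away from explicitly described resonant indices. Their signs and moduli are governed by a ratio of Riemann theta functions. For two domains and smooth data we obtain the asymptotics of every eigenvalue. For three domains, or for merely continuous symbols, we show that the boundary values of the symbol do not determine such asymptotics. We also find the counting functions of the positive and negative eigenvalues with a bounded remainder.
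\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bargmann-Toeplitz operators}
The Fock space $\Fc^2$ consists of the entire functions in $L^2(\C,e^{-\abs z^2}dm)$, where $dm$ is the area measure. A bounded function $V$ of compact support defines a trace class operator $T_V$ in $\Fc^2$ through the form
\[
(T_Vf,f)_{\Fc^2}=\int_\C V(z)\abs{f(z)}^2e^{-\abs z^2}dm(z).
\]
For real $V$ we list the non-zero eigenvalues $\lambda_1,\lambda_2,\dots$ of $T_V$, with multiplicities, so that $s_n=\abs{\lambda_n}$ is non-increasing. We write $\lambda_1^\pm\ge\lambda_2^\pm\ge\dots$ for the positive eigenvalues of $\pm T_V$, and $N_\pm(\lambda;V)=\#\{n:\lambda_n^\pm>\lambda\}$.

\subsection{Earlier results}
If $V\ge0$ is bounded away from zero on an open set, then $\log s_n=-n\log n+O(n)$, see \cite{RW,MR}. Filonov and Pushnitski \cite{FP} expressed the term of order $n$ through the logarithmic capacity of the support.

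When $V$ changes sign, cancellations occur. By Luecking's theorem \cite{Lue}, $T_V$ still has infinite rank, and for radial symbols lower bounds on $s_n$ were given in \cite{Roz}. Our starting point is the main result of Pushnitski and Rozenblum \cite[Theorem~1.2]{PR}. It concerns $V=v_+\chi_{\Omega_+}-v_-\chi_{\Omega_-}$, where $\Omega_\pm$ are Lipschitz domains with disjoint convex hulls and $v_\pm$ lie between positive constants. It states that $\log s_n=-n\log n+O(n)$ and
\begin{equation}\label{PR}
\frac{1+o(1)}{\Delta_\pm}\,n\log n\le-\log\lambda_n^\pm\le\frac{1+o(1)}{\delta_\pm}\,n\log n
\end{equation}
with some $0<\delta_\pm\le\Delta_\pm<1$. The constants were found there only when a Euclidean motion interchanges the domains; then $\log\lambda_n^\pm=-2n\log n+O(n)$. We know of no sharper published result for such symbols. In this paper we pass from $\log\abs{\lambda_n}$ to $\lambda_n$ itself.

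\subsection{The symbols and the theta function}
Let $K=K_1\cup\dots\cup K_p$ be a union of disjoint closed Jordan domains with Lipschitz boundaries $\Gamma_j$. Put $\Gamma=\partial K$ and $\Omega=\overline\C\setminus K$, and fix signs $\epsilon_j=\pm1$. We use three increasingly strong conditions.
\begin{itemize}
\item[(A)] $V$ is real, bounded and zero outside $K$, and $\epsilon_jV\ge c>0$ on $K_j$ near $\Gamma_j$.
\item[(B)] In addition, $\epsilon_jV\ge0$ on $K_j$, and $V|_K$ is continuous at almost every point of $\Gamma$.
\item[(C)] In addition, $\Gamma$ is $C^\infty$, and $V|_K$ is $C^\infty$ near $\Gamma$.
\end{itemize}
The symbols in \eqref{PR} satisfy (A), with $K$ obtained by filling the holes of $\Omega_\pm$. They satisfy (B) if $v_\pm$ are continuous. Convex hulls play no role below.

Let $\cp$ be the logarithmic capacity of $K$, let $\omega$ be its equilibrium measure, and let $\omega'=d\omega/\abs{dz}$. Put
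\[
\bo=(\omega(\Gamma_1),\dots,\omega(\Gamma_p)),\qquad
\omega_\pm=\sum_{\epsilon_j=\pm1}\omega(\Gamma_j),\qquad z_0=\int z\,d\omega(z).
\]
For $x\in\R^p$ there is a unique real measure $\nu_x$ of finite energy on $\Gamma$ with $\nu_x(\Gamma_j)=x_j$ whose potential is constant on each $K_j$:
\[
\int\log\frac1{\abs{z-z'}}\,d\nu_x(z')=(Qx)_j,\qquad z\in K_j.
\]
This defines a symmetric matrix $Q$, which is positive definite on the hyperplane $\sum x_j=0$. We have $\nu_\bo=\omega$ and $(Q\bo)_j=-\log\cp$. Under (B), define $\ell\in\R^p$ by
\begin{equation}\label{ell}
\ell\cdot x=\int_\Gamma\log\frac{w}{\omega'}\,d\nu_x,\qquad\text{where } w(z)=\abs{V(z)}e^{-\abs{z-z_0}^2}.
\end{equation}
With $\Z^p_n=\{k\in\Z^p:\sum k_j=n\}$, set
\begin{equation}\label{Theta}
\sigma_n=\frac{e^{\ell\cdot\bo}}{2\pi}\,\frac{\cp^{2n-1}}{n!},\qquad
\Theta_n=\sum_{k\in\Z_n^p}\epsilon_1^{k_1}\cdots\epsilon_p^{k_p}\,
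e^{-Q(k-n\bo)\cdot(k-n\bo)+\ell\cdot(k-n\bo)}.
\end{equation}
The numbers $\Theta_n$ are values of a Riemann theta function of genus $p-1$. They form a bounded quasi-periodic sequence.

\subsection{Asymptotics of the spectrum of $T_V$}
Our main result is the following.

\begin{theorem}\label{T1}
Assume \textup{(B)}. There are numbers $A_n>0$ with $A_n/A_{n-1}=\sigma_n(1+o(1))$ such that
\begin{equation}\label{prod}
\lambda_1\lambda_2\cdots\lambda_n=A_n\bigl(\Theta_n+o(1)\bigr),\qquad n\to\infty.
\end{equation}
In particular,
\begin{equation}\label{main}
\lambda_n=\sigma_n\,\frac{\Theta_n}{\Theta_{n-1}}\,(1+o(1))
\end{equation}
along any sequence of indices on which $\Theta_{n-1}$ and $\Theta_n$ stay away from zero. If no $\Theta_n$ vanishes, then \eqref{main} holds along a set of density one.
\end{theorem}

If the negative part of $V$ is multiplied by a parameter $g>0$, each $\Theta_n$ becomes a non-trivial analytic function of $g$. So the last condition fails for at most countably many $g$. We call an index $n$ \emph{resonant} if $\Theta_n$ is close to zero. Resonances do not affect the next statement, which needs no continuity.

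\begin{theorem}\label{T2}
Assume \textup{(A)}, and let $\mathfrak n(\lambda)$ be the large root $x$ of $(e\cp^2/x)^x=\lambda$. Then
\[
N_\pm(\lambda;V)=\omega_\pm\mathfrak n(\lambda)+O(1),\qquad\lambda\to+0.
\]
If $\omega_\pm>0$, it follows that
\[
\log\lambda_n^\pm=-\frac n{\omega_\pm}\log\frac n{e\,\omega_\pm\cp^2}+O(\log n).
\]
\end{theorem}

In particular, \eqref{PR} holds with $\delta_\pm=\Delta_\pm=\omega_\pm$.

\subsection{The case of two domains}
Let $p=2$, $\epsilon_1=1$, $\epsilon_2=-1$. Then $\Omega$ is conformally equivalent to the annulus $1<\abs\zeta<e^\kappa$, where $\kappa=Q_{11}-2Q_{12}+Q_{22}$. Put
\[
b=\frac{\ell_1-\ell_2}{2\kappa},\qquad \xi_n=n\omega_++b,\qquad
\theta(\xi)=\sum_{j\in\Z}(-1)^je^{-\kappa(j-\xi)^2}.
\]
Then $\Theta_n=(-1)^ne^{\kappa b^2}\theta(\xi_n)$, and the real zeros of $\theta$ are the points of $\frac12+\Z$. Formula \eqref{main} becomes $\lambda_n\sim-\sigma_n\theta(\xi_n)/\theta(\xi_{n-1})$. Thus, away from resonances, $\lambda_n$ is positive exactly when a point of $\frac12+\Z$ lies between $\xi_{n-1}$ and $\xi_n$. For irrational $\omega_+$ this pattern of signs is Sturmian.

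\begin{theorem}\label{T3}
Let $p=2$, $\epsilon_1=1$, $\epsilon_2=-1$, and assume \textup{(B)}.

\textup{(i)} Let $n\to\infty$ with $\xi_n$ staying away from $\frac12+\Z$. Then eventually the number of positive terms among $\lambda_1,\dots,\lambda_n$ equals the integer nearest to $\xi_n$.

\textup{(ii)} If $V\circ\varphi=-V$ for a Euclidean motion $\varphi$, then $\lambda_n^+=\lambda_n^-\sim\sqrt{\sigma_{2n-1}\sigma_{2n}}$.

\textup{(iii)} Assume \textup{(C)}, and let $n\to\infty$ with $\Theta_{n-1}$ and $\Theta_{n+1}$ staying away from zero. Then, up to factors $1+o(1)$, the numbers $\lambda_n$ and $\lambda_{n+1}$ are the two roots of
\begin{equation}\label{quad}
\Theta_{n-1}\lambda^2-\sigma_n\Theta_n\lambda+\sigma_n\sigma_{n+1}\Theta_{n+1}=0.
\end{equation}
Together with \eqref{main}, this gives every eigenvalue up to a factor $1+o(1)$.
\end{theorem}

One would like to find the asymptotics of every eigenvalue from $K$ and $V|_\Gamma$ for any $p$ and without smoothness. Neither extension is possible.

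\begin{theorem}\label{T4}
In each of the following classes there are two symbols $V_1,V_2$ with the same $K$ and the same values on $\Gamma$ such that $\lambda_n^+(T_{V_1})/\lambda_n^+(T_{V_2})\not\to1$:

\textup{(i)} symbols satisfying \textup{(B)} on two discs and H\"older continuous there with exponent $1/2$;

\textup{(ii)} symbols satisfying \textup{(C)} with $p=3$.
\end{theorem}

In these situations, for a group of eigenvalues between two non-resonant indices, we determine only their product. We do not treat symbols that change sign along one curve $\Gamma_j$.

\subsection{The method}
We compare the Taylor coefficients of $\det(I-tT_V)$ with moment determinants of the symbol. These are analysed for positive weights in Sections~\ref{S2} and~\ref{S3}, and the signs are then introduced by analytic continuation. The theorems are proved in Section~\ref{S4}, and Section~\ref{S5} deals with the Landau Hamiltonian.

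Several ideas come from earlier work. The reduction of polynomial extremal problems on a system of curves to Hardy spaces in the exterior is due to Widom \cite{Wid}; two-sided bounds for the area measure on several domains are in \cite{GPSS}. Approximation by derivatives of Faber polynomials, controlled by an area identity, is a standard tool for Bergman polynomials, see \cite{Sty,BS}. The expression of Szeg\H o kernels by theta functions is classical \cite{Fay}, and we rederive the case that we need. Alpay and Vinnikov \cite{AV} studied Hardy spaces with different signs on the boundary components and determined when they degenerate; our resonances reflect this phenomenon. Lemma~\ref{L:det} is a discrete Gaussian law for a Coulomb gas, of the kind found in other models in \cite{BDE,ACC,AC}. The character expansion in Lemma~\ref{L:coef} is that of \cite{IZ}.

\subsection{Notation}
We write $a_n\sim b_n$ if $a_n/b_n\to1$. The norms in $L^2(K,dm)$ and $L^2(K,w\,dm)$ are $\norm\cdot$ and $\norm\cdot_w$. The space of polynomials of degree \emph{less than} $n$ is $\Pc_n$. The curves $\Gamma_j$ are oriented counterclockwise. A vector $y\in\C^p$ also stands for the function equal to $y_j$ on $K_j$. We put $\one=(1,\dots,1)$, and $\one_-$ has the entries $(1-\epsilon_j)/2$.

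\section{Hardy spaces in the exterior of $K$}\label{S2}

\subsection{A circular model}
For $k\in\Z^p_n$ the function $\Psi_k(z)=\exp\int\log(z-z')\,d\nu_k(z')$ is single-valued and zero-free in $\C\setminus K$, and $\Psi_k(z)\sim z^n$ at infinity. On $\Gamma$ we have
\begin{equation}\label{Psi}
\abs{\Psi_k}=e^{-Qk},\qquad d\log\Psi_k=2\pi i\,d\nu_k .
\end{equation}
By Koebe's theorem there is a conformal map $z=\psi(\zeta)=\zeta+O(1)$ of the exterior $\Omega_*$ of $p$ disjoint discs onto $\Omega$. It extends to a homeomorphism of $\Gamma_*=\partial\Omega_*$ onto $\Gamma$, and we transfer functions and measures by $\psi$ without changing notation. By reflection, the measures $\nu_x$ have real analytic densities on $\Gamma_*$, and $\omega_*'=d\omega/\abs{d\zeta}=\omega'\abs{\psi'}$ is positive. The function $\log\psi'$ is single-valued and vanishes at infinity. It lies in $H^1(\Omega_*)$, because Lipschitz curves satisfy the Smirnov condition \cite[Chapter~7]{Pom}.

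Let $H_0^2$ be the space of functions in the Hardy space $H^2(\Omega_*)$ that vanish at infinity. Functions smooth up to $\Gamma_*$ are dense in it. It is its own annihilator in $L^2(\Gamma_*)$ for the pairing $\oint RS\,d\zeta$. By \eqref{Psi} and Cauchy's theorem,
\begin{equation}\label{mean}
\int G\,d\nu_x=0\qquad\text{if } G\in H^1(\Omega_*),\ G(\infty)=0.
\end{equation}

\subsection{Two functionals of a weight}
Let $\rho$ be a function on $\Gamma_*$ lying between positive constants. Let $\Pi_\rho$ be the orthogonal projection onto $H_0^2$ in $L^2(\rho)=L^2(\Gamma_*,\rho\abs{d\zeta})$. With $\dot\zeta=d\zeta/\abs{d\zeta}$, every $f\in L^2(\rho)$ can be written as
\begin{equation}\label{decomp}
f=\Pi_\rho f+\rho^{-1}\overline{S\dot\zeta},\qquad S\in H_0^2 .
\end{equation}
Let $\gamma_j\subset\Omega_*$ be a contour around the $j$th disc. Define
\[
\beta_\rho(\zeta)=\Bigl(\Pi_\rho\frac1{\zeta-\cdot}\Bigr)(\zeta),\qquad
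M(\rho)=\Bigl(\frac1{2\pi i}\oint_{\gamma_j}\beta_\rho\,d\zeta\Bigr)_{j=1}^p,\qquad
\mu(\rho)=\norm{1-\Pi_\rho1}^2_{L^2(\rho)} .
\]
Both $M(e^y)$ and $\mu(e^y)$ are continuous in $y\in\R^p$.

\begin{lemma}\label{L:sym}
\textup{(i)} If $y\cdot x=\int\log\rho\,d\nu_x$ for all $x$, then $M(\rho)=M(e^y)$ and $\mu(\rho)=\mu(e^y)$.

\textup{(ii)} $M(e^{y-2Ql})=M(e^y)-l$ for $l\in\Z_0^p$, and $M(e^{-y})=-M(e^y)$.

\textup{(iii)} $\mu(e^y)\,\mu(e^{2Ql-y})=4\pi^2$ for $l\in\Z_1^p$.
\end{lemma}

\begin{proof}
1. Let $a^{\pm1}\in H^\infty(\Omega_*)$ and $a(\infty)=1$. Then $\Pi_{\abs a^2\rho}=a^{-1}\Pi_\rho a$. The function $(a(\cdot)-a(\zeta))/(\zeta-\cdot)$ lies in $H_0^2$ and equals $-a'(\zeta)$ at $\zeta$. Hence
\[
\beta_{\abs a^2\rho}=\beta_\rho-a'/a,\qquad \mu(\abs a^2\rho)=\mu(\rho).
\]
Taking $a=\Psi_l$ gives the first part of (ii). For (i), extend $\log\rho$ harmonically to $\Omega_*$. Subtract a linear combination of the harmonic measures of the circles, chosen so that the result vanishes at infinity and has a single-valued conjugate. This gives $\rho=\abs{e^G}^2e^y$ with $G\in H_0^2$ and $\re G$ bounded. By \eqref{mean}, $y$ is the vector in the statement. Now take $a=e^G$.

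2. Let $L_\rho=(I-\Pi_\rho)(\zeta-\cdot)^{-1}$. By \eqref{decomp}, on $\Gamma_*$ we have $L_\rho L_{1/\rho}\,d\zeta'=\overline{S\tilde S\,d\zeta'}$ with $S,\tilde S\in H_0^2$, so this form has integral zero. Its only pole in $\Omega_*$ is $\zeta$, with residue $\beta_\rho(\zeta)+\beta_{1/\rho}(\zeta)$. Thus $\beta_{1/\rho}=-\beta_\rho$, which completes (ii).

3. By \eqref{decomp}, $\mu(\rho)$ is the supremum of $\abs{\oint S\,d\zeta}^2/\norm S^2_{L^2(1/\rho)}$ over $S\in H_0^2$. Write $S=R/\Psi_l$ with $R\in H^2(\Omega_*)$. The quotient becomes $4\pi^2\abs{R(\infty)}^2/\norm R^2_{L^2(e^{2Ql}/\rho)}$, and (iii) follows.
\end{proof}

We shall identify $M$ and $\mu$ in terms of the series
\[
\vt_n(y)=\sum_{k\in\Z^p_n}e^{-Qk\cdot k+y\cdot k},\qquad y\in\C^p .
\]
They satisfy $\vt_n(-y)=\vt_{-n}(y)$, $\vt_n(y+s\one)=e^{ns}\vt_n(y)$, and
\begin{equation}\label{shift}
\vt_{n+j}(y)=e^{-Qk\cdot k+y\cdot k}\,\vt_j(y-2Qk),\qquad k\in\Z_n^p .
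\end{equation}

\section{Moment determinants}\label{S3}

In this section $w\ge0$ is any bounded function on $K$ that is bounded away from zero near $\Gamma$ and continuous at almost every point of $\Gamma$. The vector $\ell$ is defined from $w$ by the integral in \eqref{ell}. By the maximum principle, $\norm q\le C\norm q_w$ for polynomials $q$.

We speak of the \emph{smooth case} if $\Gamma$ is $C^\infty$ and $w$ is $C^\infty$ near $\Gamma$. The symbol $\eps_n$ denotes any quantity that is $o(1)$ in general and $O(1/n)$ in the smooth case. The estimates below are uniform when $w$ is replaced by $e^yw$ with $y$ in a bounded subset of $\R^p$.

For each $n$ fix $k\in\Z_n^p$ so that $x=k-n\bo$ stays bounded, and put
\[
E=\cp^{-n}\Psi_k,\qquad \rho=w\abs E^2/\omega_*',\qquad y_n=\ell-2Qx .
\]
On $\Gamma$ we have $\abs E=e^{-Qx}$ and $d\log E=2\pi i(n\,d\omega+d\nu_x)$. On compact subsets of $\C\setminus K$, $\abs E$ grows exponentially with $n$. Lemma~\ref{L:sym}(i) and \eqref{mean} for $G=\log\psi'$ give
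\begin{equation}\label{yn}
M(\rho)=M(e^{y_n}),\qquad\mu(\rho)=\mu(e^{y_n}).
\end{equation}

\subsection{Holomorphic functions concentrated near $\Gamma$}
Parametrise each $\Gamma_j$ by $e^{it}$, using a conformal map of the unit disc onto the interior of $K_j$. On a Lipschitz Jordan curve, arc length and the interior and exterior harmonic measures are $A_\infty$-equivalent \cite{JK}. Also, $\omega|_{\Gamma_j}$ is dominated by the harmonic measure at infinity of the exterior of $K_j$. Hence $\abs{dz}/dt$ and $h=2\pi\,d\omega/dt$ lie in $L^r(dt)$ for some $r>1$.

Let $\Uc$ be the Sobolev space $W^{1,r}$ in the variable $t$. It is an algebra, it embeds in $H^{1/2}$, and it contains the smooth functions of $z$ and of $\zeta$. In the smooth case we take $\Uc=C^\infty(\Gamma)$ instead. For $u\in\Uc$ let $U_u$ be the harmonic extension of $Eu$ to $K$, and set
\[
Bu=(\pi n)^{-1/2}\,\partial U_u .
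\]

\begin{lemma}\label{L:layer}
Uniformly for $u,v$ in bounded subsets of $\Uc$ and $\eta$ in bounded subsets of $C^\infty(\C)$:

\textup{(i)} $\norm{\bar\partial U_u}=\eps_n\sqrt n$ and $\norm{Bu}^2=\int\abs{Eu}^2d\omega+o(1)$;

\textup{(ii)} $\norm{\eta Bu-B(\eta u)}=\eps_n$;

\textup{(iii)} $\norm{Bu}_w^2=\int w\abs{Eu}^2d\omega+o(1)$ and $\norm{wBu-Bv}\le C\norm{wu-v}_{L^2(\omega)}+o(1)$. In the smooth case, $\norm{wBu-B(wu)}=O(1/n)$.
\end{lemma}

\begin{proof}
1. We work on one component. Let $F=Eu$, with Fourier coefficients $F_j$ in $t$. Then $\norm{\partial U_u}^2=\pi\sum_{j>0}j\abs{F_j}^2$ and $\norm{\bar\partial U_u}^2=\pi\sum_{j<0}\abs j\abs{F_j}^2$. Therefore
\begin{align}
\norm{\partial U_u}^2-\norm{\bar\partial U_u}^2&=\frac1{2i}\oint\bar F\,dF=\pi n\int\abs{Eu}^2d\omega+O(1),\label{area}\\
\norm{\partial U_u}^2+\norm{\bar\partial U_u}^2&=\frac1{4\pi}\iint\frac{\abs{F(t')-F(t)}^2}{\abs{e^{it'}-e^{it}}^2}\,dt'dt.\label{douglas}
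\end{align}
Since $u$ is bounded in $H^{1/2}$, replacing $F(t')-F(t)$ by $u(t)(E(t')-E(t))$ changes the square root of \eqref{douglas} by $O(1)$. Substitute $t'=t+s/n$ with $\abs s<\pi n$. For almost every $t$,
\[
\frac{\abs{E(t+s/n)/E(t)-1}^2}{(2n\sin(s/2n))^2}\longrightarrow\frac{\abs{e^{ish(t)}-1}^2}{s^2}.
\]
The left side is at most $C\min(s^{-2},h^*(t)^2)$, where $h^*$ is the Hardy--Littlewood maximal function of $h$. This bound is integrable in $(s,t)$, because $h^*\in L^r\subset L^1$. The limit has integral $2\pi h(t)$ in $s$. By dominated convergence, \eqref{douglas} equals $\pi n\int\abs{Eu}^2d\omega+o(n)$. Comparing with \eqref{area}, we get (i) in the general case.

In the smooth case $h$ is smooth and positive. Integration by parts gives $F_j=O((n+\abs j)^{-N})$ for all $j\le cn$ and every $N$. This proves (i), and it also shows that $\norm{U_u}^2\le C\sum\abs{F_j}^2/(1+\abs j)=O(1/n)$. In general $\norm{U_u}=O(1)$ by the maximum principle. So $\norm{U_u}=\eps_n\sqrt n$ in both cases.

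2. The function $Y=\eta U_u-U_{\eta u}$ has finite Dirichlet integral and vanishes on $\Gamma$, so $\norm{\partial Y}=\norm{\bar\partial Y}$. Hence
\[
\norm{\eta\,\partial U_u-\partial U_{\eta u}}\le C\bigl(\norm{U_u}+\norm{\bar\partial U_u}+\norm{\bar\partial U_{\eta u}}\bigr),
\]
which gives (ii).

3. The upper and lower semicontinuous envelopes of $w$ agree $\omega$-almost everywhere. So for any $\delta>0$ there are smooth $\eta,\eta_1$ with $\abs{w-\eta}\le\eta_1$ on $K$ and $\norm{\eta_1}_{L^2(\omega)}\le\delta$. By (i) and (ii),
\[
\norm{wBu-B(\eta u)}\le\norm{B(\eta_1u)}+\eps_n\le C\delta+o(1).
\]
The first two claims of (iii) now follow from (i) and its polarisation. In the smooth case we can take $\eta_1=0$ on $\Gamma$, and then $B(\eta_1u)=0$.
\end{proof}

\subsection{Projection onto polynomials}
Let $P_n$ be the orthogonal projection onto $\Pc_n$ in $L^2(K,w\,dm)$. For $f\in\Uc$ put
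\[
u_f=f\dot\zeta/(i\omega_*'),\qquad Jf=Bu_f .
\]
Then $u_f\,d\omega=-if\,d\zeta$ and $\norm{Jf}_w^2=\norm f^2_{L^2(\rho)}+o(1)$.

Let $R$ be holomorphic in $\Omega_*$ and smooth up to $\Gamma_*$. Denote by $q_R$ the polynomial part at infinity of $\sqrt{4\pi n}\,ER/\psi'$, regarded as a function of $z$. Its degree is at most $n$, and its coefficient at $z^n$ is $\sqrt{4\pi n}\,\cp^{-n}R(\infty)$. Cauchy's formula gives
\begin{align}
q_R(z)&=\sqrt{\frac n\pi}\int_\Gamma\frac{Eu_R\,d\omega(z')}{z'-z}&&\text{inside }K,\label{qin}\\
q_R(z)&=\sqrt{4\pi n}\,\bigl(E(z)R(\zeta)/\psi'(\zeta)+O(1)\bigr)&&\text{locally uniformly in }\C\setminus K.\label{qout}
\end{align}

\begin{lemma}\label{L:proj}
Uniformly for $R$ bounded in $C^\infty(\Gamma_*)$, $f$ bounded in $\Uc$, and $z=\psi(\zeta)$ in compact subsets of $\C\setminus K$, we have
\begin{gather}
\norm{q_R-JR}=\eps_n,\label{p1}\\
(P_nJf)(z)=\sqrt{4\pi n}\,\frac{E(z)}{\psi'(\zeta)}\bigl((\Pi_\rho f)(\zeta)+\eps_n\bigr),\label{p2}\\
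\norm{Jf-P_nJf}_w=\norm{f-\Pi_\rho f}_{L^2(\rho)}+o(1).\label{p3}
\end{gather}
\end{lemma}

\begin{proof}
1. Let $\Dc u=\frac1{2\pi i}\frac{du}{d\omega}+\frac{d\nu_x}{d\omega}u$. This operator preserves $C^\infty(\Gamma_*)$. For $u=u_R$ and $v=u-\Dc u/n$,
\[
Eu\,d\omega=\frac1{2\pi in}\,d(Ev)+n^{-2}E\,\Dc^2u\,d\omega .
\]
Insert this in \eqref{qin}. The second term contributes $O(n^{-3/2})$ in $L^2(K)$, because $\omega$ has finite logarithmic energy. For the first term, differentiate the Cauchy--Pompeiu formula for $U_v$. It shows that $\frac1{2\pi i}\oint\frac{d(Ev)}{z'-z}$ differs from $\partial U_v(z)$ by the Beurling transform of $\chi_K\bar\partial U_v$. This transform is an isometry of $L^2(\C)$. So $\norm{q_R-Bv}=\eps_n$ by Lemma~\ref{L:layer}(i). Since $\norm{Bv-Bu}=O(1/n)$, we get \eqref{p1}.

2. For $q\in\Pc_n$ and $S\in\Uc$, Stokes' formula gives
\begin{equation}\label{stokes}
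\int_Kq\,\overline{B(\bar S/\abs E^2)}\,dm=\frac1{2i\sqrt{\pi n}}\oint_\Gamma\frac{qS}E\,dz' .
\end{equation}
The function $q/E$ is holomorphic in $\Omega$ and vanishes at infinity. Hence \eqref{stokes} is zero if $S\in H_0^2\cap\Uc$. For $S=(z-\cdot)^{-1}$ it equals $\sqrt{\pi/n}\,q(z)/E(z)$, so
\begin{equation}\label{eval}
\abs{q(z)}\le C\sqrt n\,\abs{E(z)}\,\norm q_w,\qquad q\in\Pc_n .
\end{equation}

3. Decompose $f$ as in \eqref{decomp}. Then $wu_{f-\Pi_\rho f}=\bar S/(i\abs E^2)$. The functions $\Pi_\rho f$ and $S$ range over precompact subsets of $H_0^2$. Given $\delta>0$, we can therefore approximate them within $\delta$ by functions $R$ and $S_1$ taken from a fixed finite set of smooth elements of $H_0^2$. By Lemma~\ref{L:layer}(iii),
\[
\bigl\|wJ(f-R)-B\bigl(\bar S_1/(i\abs E^2)\bigr)\bigr\|\le C\delta+o(1).
\]
By step 2, the second function here is orthogonal to $\Pc_n$ in $L^2(K,dm)$. It follows that $\norm{P_nJ(f-R)}_w\le C\delta+o(1)$. As $q_R\in\Pc_n$, \eqref{p1} yields
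\begin{equation}\label{approx}
\norm{P_nJf-q_R}_w\le C\delta+o(1).
\end{equation}
Since $\delta$ is arbitrary, \eqref{p3} follows from \eqref{approx} and \eqref{p1}, and \eqref{p2} follows from \eqref{approx}, \eqref{eval} and \eqref{qout}.

4. In the smooth case $\Pi_\rho f$ and $S$ are bounded in $C^\infty$. Indeed, the Kerzman--Stein formula \cite{KS} gives $\Pi_\rho=\Cc(I+\Cc-\Cc^*)^{-1}$. Here $\Cc$ is the Cauchy projection onto $H_0^2$, the adjoint is taken in $L^2(\rho)$, and $\Cc-\Cc^*$ has a smooth kernel. So in step 3 we can take $R=\Pi_\rho f$ and $S_1=S$, and the right side of \eqref{approx} becomes $O(1/n)$.
\end{proof}

For a bounded function $W$ on $K$ put
\begin{equation}\label{heine}
D_n(W)=\det\Bigl(\int_Kz^i\bar z^jW\,dm\Bigr)_{i,j=0}^{n-1}
=\frac1{n!}\int_{K^n}\prod_{i<j}\abs{z_i-z_j}^2\prod_iW(z_i)\,dm(z_i).
\end{equation}

\begin{lemma}\label{L:trace}
Let $G_n(z)=\Tr\bigl(P_n(z-\cdot)^{-1}\bigr)$. Locally uniformly in $\C\setminus K$,
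\begin{equation}\label{Gn}
G_n(z)\,dz=d\log\Psi_k-\tfrac12\,d\log\psi'+(\beta_\rho(\zeta)+\eps_n)\,d\zeta .
\end{equation}
Moreover,
\begin{equation}\label{hn}
\frac{D_{n+1}(w)}{D_n(w)}=\frac{\cp^{2n}}{4\pi n}\bigl(\mu(\rho)+o(1)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $q=q_R$ with $R=1$. The left side of \eqref{hn} is the squared distance from $z^n$ to $\Pc_n$, that is, $\cp^{2n}(4\pi n)^{-1}\norm{q-P_nq}_w^2$. So \eqref{hn} follows from \eqref{p1} and \eqref{p3}.

For $\phi\in\Pc_n$ write
\[
\frac{\phi(z')}{z-z'}=\frac{\phi(z')-\phi(z)q(z')/q(z)}{z-z'}+\frac{\phi(z)}{q(z)}\,\frac{q(z')}{z-z'} .
\]
As an operator on $\Pc_n$, the first term is the resolvent of multiplication by $z'$ modulo $q$. Its trace is $q'(z)/q(z)$. The second term has rank one. Hence
\[
G_n(z)=\frac{q'(z)}{q(z)}+\frac1{q(z)}\Bigl(P_n\frac q{z-\cdot}\Bigr)(z).
\]
Let $f=(\psi(\zeta)-\psi(\cdot))^{-1}$. By \eqref{p1} and Lemma~\ref{L:layer}(ii), $\norm{q/(z-\cdot)-Jf}=\eps_n$. Now \eqref{qout}, \eqref{eval} and \eqref{p2} give
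\[
G_n(z)=\frac{\Psi_k'(z)}{\Psi_k(z)}-\frac{\psi''(\zeta)}{\psi'(\zeta)^2}+(\Pi_\rho f)(\zeta)+\eps_n .
\]
The function $f-\psi'(\zeta)^{-1}(\zeta-\cdot)^{-1}$ lies in $H_0^2$ and equals $\psi''(\zeta)/(2\psi'(\zeta)^2)$ at $\zeta$. This proves \eqref{Gn}.
\end{proof}

\subsection{The theta function}

\begin{lemma}\label{L:det}
We have
\begin{equation}\label{ratio}
\frac{D_{n+1}(w)}{D_n(w)}\sim\frac1{2n}\,\frac{\vt_{n+1}(\ell)}{\vt_n(\ell)},
\end{equation}
and, uniformly in $\tau\in[0,\pi]$,
\begin{equation}\label{twist}
\frac{D_n(e^{i\tau\one_-}w)}{D_n(w)}=\frac{\vt_n(\ell+i\tau\one_-)}{\vt_n(\ell)}+o(1).
\end{equation}
In the smooth case the error in \eqref{twist} is $O(n^{-3/4})$. Finally, $\vt_0(y+i\tau\one_-)\ne0$ for $y\in\R^p$ and $0\le\tau<\pi$.
\end{lemma}

\begin{proof}
1. Put $F_n(y)=e^{-y\cdot k}D_n(e^yw)/D_n(w)$. By \eqref{heine}, this is a combination of the exponentials $e^{y\cdot l}$, $l\in\Z_0^p$, with non-negative coefficients. For real $y$, the derivative of $\log D_n(e^yw)$ in $y_j$ is
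\[
\Tr(P_n\chi_{K_j})=\frac1{2\pi i}\oint_{\psi(\gamma_j)}G_n\,dz,
\]
where $P_n$ and $G_n$ refer to the weight $e^yw$. By \eqref{Gn} and \eqref{yn},
\begin{equation}\label{grad}
\nabla\log F_n(y)=M(e^{y+y_n})+\eps_n
\end{equation}
locally uniformly in $\R^p$. Since $F_n(0)=1$ and $\abs{F_n(y)}\le F_n(\re y)$, the functions $F_n$ form a normal family in $\C^p$.

2. Choose a subsequence with $y_n\to y_*$ and $F_n\to F_*$. The function
\[
F(y)=F_*(y-y_*)=\sum_{l\in\Z_0^p}a_le^{y\cdot l}
\]
is positive on $\R^p$ and satisfies $\nabla\log F(y)=M(e^y)$. By Lemma~\ref{L:sym}(ii), $F$ is even and
\[
F(y-2Ql)=c_l\,e^{-y\cdot l}F(y),\qquad l\in\Z_0^p,
\]
with some constants $c_l$. Setting $y=Ql$ gives $c_l=e^{Ql\cdot l}$. Comparing constant terms gives $a_0=c_la_l$. Thus $F=a_0\vt_0$, and $M(e^y)=\nabla\log\vt_0(y)$.

The determinant $D_n(e^{y+s\one_-}w)$ has the form $\det(X_++e^sX_-)$, with $X_\pm\ge0$ and $X_++X_->0$. So it does not vanish for real $y$ and $\abs{\im s}<\pi$. Hurwitz's theorem in $s$ gives the last assertion of the lemma.

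3. Integrating \eqref{grad}, we obtain along the full sequence
\begin{equation}\label{Fn}
F_n(y)-\frac{\vt_0(y+y_n)}{\vt_0(y_n)}=\eps_n,
\end{equation}
locally uniformly in $\R^p$. Since $y_n=\ell-2Qk-(2n\log\cp)\one$, \eqref{shift} shows that the fraction equals $e^{-y\cdot k}\vt_n(\ell+y)/\vt_n(\ell)$.

Put $y=s\one_-$. The left side of \eqref{Fn} is then holomorphic and uniformly bounded in the half-disc $\abs s\le100$, $\im s\ge0$. At $s=i\tau$ the harmonic measure of the diameter exceeds $3/4$. The two constants theorem gives \eqref{twist}, with the stated rate in the smooth case.

4. Divide \eqref{hn} for the weight $e^yw$ by \eqref{hn} for $w$, and evaluate the same quotient by \eqref{Fn} with the indices $n$ and $n+1$. Using \eqref{shift}, we get
\[
\frac{\mu(e^{y+y_n})}{\mu(e^{y_n})}\sim\frac{(\vt_1/\vt_0)(y+y_n)}{(\vt_1/\vt_0)(y_n)} .
\]
Letting $y_n\to y_*$, we see that $\mu(e^y)=C\,\vt_1(y)/\vt_0(y)$ with a constant $C>0$. By \eqref{shift}, $(\vt_1/\vt_0)(2Ql-y)=(\vt_0/\vt_1)(y)$ for $l\in\Z_1^p$. So Lemma~\ref{L:sym}(iii) gives $C=2\pi$. Now \eqref{ratio} follows from \eqref{hn}, \eqref{yn} and \eqref{shift}.
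\end{proof}

\begin{remark*}
Take $p=2$, $\epsilon_1=-\epsilon_2=1$ and $w=1$, and compute $\xi_n$ for this weight. The eigenvalues of $X_+^{-1}X_-$ (with $y=0$) are the squared singular values of the ``outbedding operator'' of \cite{PR} on $\Pc_n$. By \eqref{Fn} and the theorems of Vitali and Hurwitz, on compact subsets of $(0,\infty)$ they approach the geometric progression $e^{\kappa(2j-1-2\xi_n)}$, $j\in\Z$.
\end{remark*}

\section{The spectrum of $T_V$}\label{S4}

A translation of the symbol replaces $T_V$ by a unitarily equivalent operator. So we assume $z_0=0$, and $w=\abs Ve^{-\abs z^2}$.

\subsection{The Fredholm determinant}
Assume (B). For $0\le\tau\le\pi$ let $T(\tau)$ be the Toeplitz operator with symbol $e^{i\tau\one_-}\abs V$. Thus $T(0)=T_{\abs V}$ and $T(\pi)=T_V$. Let $\lambda_j(\tau)$ be its eigenvalues in order of non-increasing modulus, and write
\[
\det(I-tT(\tau))=\prod_j(1-t\lambda_j(\tau))=\sum_{n\ge0}e_n(\tau)(-t)^n .
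\]
Define $\Theta_n(\tau)$ by $\vt_n(\ell+i\tau\one_-)=\cp^{n^2}e^{n\ell\cdot\bo}\Theta_n(\tau)$. Then $\Theta_n(\pi)=\Theta_n$, and $\Theta_n(0)$ lies between positive constants. Put
\[
m_2=\int z^2d\omega,\qquad H_*=e^{\abs{m_2}^2/2},\qquad
Z_n=\prod_{j=0}^{n-1}\pi j!,\qquad A_n=\frac{H_*D_n(w)}{Z_n\Theta_n(0)} .
\]
By \eqref{ratio}, $A_n/A_{n-1}\sim\sigma_n$.

\begin{lemma}\label{L:coef}
Uniformly in $\tau$,
\begin{equation}\label{en1}
e_n(\tau)=H_*Z_n^{-1}D_n(e^{i\tau\one_-}w)+O(A_n/n).
\end{equation}
Consequently,
\begin{equation}\label{en2}
e_n(\tau)=A_n(\Theta_n(\tau)+o(1)),
\end{equation}
and under \textup{(C)} the term $o(1)$ is $O(n^{-3/4})$.
\end{lemma}

\begin{proof}
1. The number $e_n(\tau)$ is the sum of the principal minors of order $n$ of $T(\tau)$ in the basis $z^j/\sqrt{\pi j!}$. By Andr\'eief's identity, $Z_ne_n(\tau)$ is the integral \eqref{heine} for $W=e^{i\tau\one_-}w$, with the additional factor
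\[
H_n(z_1,\dots,z_n)=\sum_\alpha\frac{\abs{s_\alpha(z)}^2}{(n)_\alpha}
=\frac{Z_n}{\pi^n}\,\frac{\det(e^{z_i\bar z_j})}{\prod_{i<j}\abs{z_i-z_j}^2}.
\]
Here $\alpha$ runs over the partitions with at most $n$ rows, $s_\alpha$ is the Schur polynomial, and $(n)_\alpha=\prod_{(i,j)\in\alpha}(n+j-i)$. Let $\E$ be the expectation for the probability measure on $K^n$ proportional to the integrand of \eqref{heine} with $W=w$. For \eqref{en1} it suffices to prove
\begin{equation}\label{EH}
\E\abs{H_n-H_*}=O(1/n).
\end{equation}

2. Let $p_j(z)=\sum_iz_i^j$ and $\tilde z_i=z_i-p_1(z)/n$. The determinant formula gives $H_n(z)=e^{\abs{p_1(z)}^2/n}H_n(\tilde z)$. Since $p_1(\tilde z)=0$ and the $\tilde z_i$ are bounded, Cauchy's identity gives, for $0\le s\le3$ and large $n$,
\[
\sum_\alpha\Bigl(\frac sn\Bigr)^{\abs\alpha}\abs{s_\alpha(\tilde z)}^2
=\exp\sum_{j\ge2}\frac{s^j\abs{p_j(\tilde z)}^2}{jn^j}
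=\exp\frac{s^2\abs{p_2(\tilde z)}^2}{2n^2}+O(1/n).
\]
Let $d=\abs\alpha$. A column of length $c$ contributes at least $n(n-1)\cdots(n-c+1)\ge(n/e)^c$ to $(n)_\alpha$, so $(n)_\alpha\ge(n/e)^d$. For $d\le\sqrt n$ we also have $\abs{\log(n^d/(n)_\alpha)}\le2d^2/n$. Hence $\abs{n^d/(n)_\alpha-1}\le C3^d/n$ for all $d$. Taking $s=1$ and $s=3$ above, we get $H_n(\tilde z)=\exp(\abs{p_2(\tilde z)}^2/2n^2)+O(1/n)$. Since $p_2(\tilde z)=p_2(z)-p_1(z)^2/n$,
\begin{equation}\label{Hb}
\abs{H_n(z)-H_*}\le\frac Cn\,e^{\abs{p_1}^2/n}\bigl(1+\abs{p_1}^2+\abs{p_2-nm_2}\bigr),\qquad p_j=p_j(z).
\end{equation}

3. The points $z_i$ form a determinantal process with kernel $P_n$. Hence
\[
\E p_j=\Tr(P_nz^j),\qquad
\E\abs{p_j-\E p_j}^2=\norm{(I-P_n)z^jP_n}_{HS}^2\le j\max_K\abs z^{2j},
\]
because the last operator has rank at most $j$. Integrating \eqref{Gn} against $z$ and $z^2$ over a large circle gives $\E p_1=O(1)$ and $\E p_2=nm_2+O(1)$. Here we used $z_0=0$.

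The bound on the variance does not depend on the weight. Applied to $e^{s\re z}w$, it bounds the second derivative of $\log\E e^{s\re p_1}$ for all real $s$. The same holds for $\im p_1$. So $\E e^{c\abs{p_1}^2}\le C$ for some $c>0$. Now \eqref{Hb} and the Cauchy--Schwarz inequality give \eqref{EH}. Finally, \eqref{en2} follows from \eqref{en1} and \eqref{twist}.
\end{proof}

Put $r_n=(\sigma_n\sigma_{n+1})^{-1/2}$, and note that $\sigma_{n+1}/\sigma_n=\cp^2/(n+1)$.

\begin{lemma}\label{L:zeros}
Uniformly in $\tau$,
\[
\lambda_1(\tau)\cdots\lambda_n(\tau)=e_n(\tau)+O(n^{-1/2}A_n).
\]
If $n$ and $\sqrt n\,\abs{e_n(\tau)}/A_n$ are large enough, then $\abs{\lambda_n(\tau)}>1/r_n>\abs{\lambda_{n+1}(\tau)}$.
\end{lemma}

\begin{proof}
We have $\abs{e_j}\le CA_j$. The numbers $A_jr_n^j$ are multiplied by $O(n^{-1/2})$ at each step of $j$ away from $n$. Therefore
\[
\abs{(-t)^{-n}\det(I-tT)-e_n}\le C_0n^{-1/2}A_n,\qquad\abs t=r_n .
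\]
If $\abs{e_n}\le2C_0n^{-1/2}A_n$, Jensen's formula gives $\abs{\lambda_1\cdots\lambda_n}\le3C_0n^{-1/2}A_n$, as required. Otherwise, by Rouch\'e's theorem, the determinant has exactly $n$ zeros inside the circle and none on it. In this case write
\[
(-t)^{-n}\det(I-tT)=\lambda_1\cdots\lambda_n\prod_{j\le n}\Bigl(1-\frac1{t\lambda_j}\Bigr)\prod_{j>n}(1-t\lambda_j).
\]
Averaging the logarithm over the circle gives $\lambda_1\cdots\lambda_n=e_n\bigl(1+O(n^{-1/2}A_n/\abs{e_n})\bigr)$.
\end{proof}

\begin{lemma}\label{L:sign}
Let $n\to\infty$ with $\Theta_n$ staying away from zero. Then eventually $s_n>1/r_n>s_{n+1}$, and the number of negative terms among $\lambda_1,\dots,\lambda_n$ equals
\[
\frac1\pi\bigl[\arg\Theta_n(\tau)\bigr]_{\tau=0}^{\tau=\pi}=n\omega_-+O(1).
\]
\end{lemma}

\begin{proof}
By \eqref{shift}, $\Theta_n(\tau)=c_ne^{i\tau k\cdot\one_-}\vt_0(y_n+i\tau\one_-)$, where $c_n$ lies between positive constants and $y_n$ is bounded. By the last assertion of Lemma~\ref{L:det} and compactness, $\Theta_n(\tau)$ stays away from zero on all of $[0,\pi]$. The increment of its argument is therefore $\pi k\cdot\one_-+O(1)=\pi n\omega_-+O(1)$.

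By \eqref{en2} and Lemma~\ref{L:zeros}, for every $\tau$ the circle $\abs\lambda=1/r_n$ separates the first $n$ eigenvalues from the rest. Their product is $A_n\Theta_n(\tau)(1+o(1))$. Since $\im T(\tau)\ge0$, their arguments can be taken in $[0,\pi]$, and the sum of these arguments is continuous in $\tau$. At $\tau=0$ the sum is zero, and at $\tau=\pi$ it is $\pi$ times the number in question. It differs by $o(1)$ from the increment of $\arg\Theta_n(\tau)$. Both lie in $\pi\Z$, so eventually they coincide.
\end{proof}

\subsection{Proof of Theorems~\ref{T1}--\ref{T3}}
By \eqref{Theta}, $\Theta_n^2=\Phi(n\bo)$ for a real analytic function $\Phi$ on the torus $\{x\in\R^p:\sum x_j\in\Z\}/\Z^p$.

\begin{proof}[Proof of Theorem~\ref{T1}]
Formula \eqref{prod} follows from \eqref{en2} and Lemma~\ref{L:zeros} with $\tau=\pi$, and it implies \eqref{main}.

The sequence $n\bo$ is equidistributed in its closure, which is a closed subgroup of the torus. It visits every connected component of this subgroup. If no $\Theta_n$ vanishes, the zero set of $\Phi$ in the subgroup therefore has Haar measure zero. Then $\{n:\abs{\Theta_n}<\delta_n\}$ has density zero whenever $\delta_n\to0$. It remains to choose $\delta_n$ so that the error term in \eqref{prod} is $o(\delta_n)$.
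\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
1. First assume (B) and $\Theta_0\ne0$. A rotation of a torus returns to any neighbourhood of zero with bounded gaps. So $\Theta_n$ stays away from zero on a set of indices with bounded gaps. On this set, Lemma~\ref{L:sign} gives $N_\pm(1/r_n;V)=n\omega_\pm+O(1)$. By Stirling's formula, $\mathfrak n(1/r_n)=n+O(1)$. The claim for all small $\lambda$ follows by monotonicity.

2. Now assume only (A); it suffices to consider $N_+$. We use the compactness argument of \cite[Theorem~1.1]{PR}. Let $L$ be a compact subset of the interior of $K$, and let $\delta>0$. Restriction to $L$ is compact on the Bergman space of the interior of $K$. So $\int_L\abs f^2dm\le\delta\int_K\abs f^2dm$ on a subspace of finite codimension in $\Fc^2$. Choose $L$ so that $\epsilon_jV\ge c$ on $K_j\setminus L$. Then, on a subspace of finite codimension, the form of $T_V$ lies between the forms of $T_{V'}$ and $T_{V''}$, where $V'$ and $V''$ are of the type
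\[
e^{\abs z^2}\sum_j\epsilon_jc_j\chi_{K_j},\qquad c_j>0 .
\]
For each of the two symbols the constants $c_j$ can be varied in an open set. Since $\Theta_0$ is a non-trivial analytic function of them, we can arrange $\Theta_0\neq0$. The min-max principle gives $N_+(\lambda;V')-C\le N_+(\lambda;V)\le N_+(\lambda;V'')+C$, and step 1 applies. Finally, $\mathfrak n(\lambda_n^\pm)=n/\omega_\pm+O(1)$ gives the formula for $\log\lambda_n^\pm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
(i) Write $\xi_n=j+\eta$ with $j\in\Z$ and $\abs\eta<1/2$. By Jacobi's triple product formula, $\Theta_n(\tau)$ is a positive constant times
\[
e^{i\tau(n-j)}\prod_{l\ge1}\bigl(1+e^{-i\tau-\kappa(2l-1-2\eta)}\bigr)\bigl(1+e^{i\tau-\kappa(2l-1+2\eta)}\bigr).
\]
Each factor of the product stays in the right half-plane and is positive at $\tau=0$ and $\tau=\pi$. By Lemma~\ref{L:sign}, exactly $n-j$ of the first $n$ eigenvalues are negative.

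(ii) The motion $\varphi$ makes $T_V$ unitarily or anti-unitarily equivalent to $-T_V$. So $\lambda_n^\pm=s_{2n-1}=s_{2n}$. By symmetry $\omega_+=1/2$ and $b=0$, whence $\abs{\Theta_{2n}}=\theta(0)>0$. Now \eqref{prod} gives $s_{2n-1}s_{2n}\sim\sigma_{2n-1}\sigma_{2n}$.

(iii) Passing to subsequences, we may assume that either $\sqrt n\,\abs{\Theta_n}\to\infty$ or $\sqrt n\,\Theta_n$ converges. Under (C), the error in \eqref{prod} is $O(n^{-1/2})$. So in the first case $\lambda_n\sim\sigma_n\Theta_n/\Theta_{n-1}$ and $\lambda_{n+1}\sim\sigma_{n+1}\Theta_{n+1}/\Theta_n$. These are also the asymptotics of the roots of \eqref{quad}.

In the second case we may assume that $\sigma_nr_n\Theta_n\to a$ and $\Theta_{n\pm1}\to a_\pm\ne0$. We have $\sigma_nr_n=O(\sqrt n)$, and the error in \eqref{en2} is $O(n^{-3/4})$. Therefore
\[
\frac{\det(I-sr_nT_V)}{A_{n-1}(-sr_n)^{n-1}}\longrightarrow a_--as+a_+s^2
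\]
locally uniformly in $s\in\C\setminus\{0\}$. By the argument principle, the determinant has $n-1$ zeros in a small fixed disc about $s=0$. By Hurwitz's theorem, its next two zeros $1/(r_n\lambda_n)$ and $1/(r_n\lambda_{n+1})$ tend to the roots of the limit. After the substitution $\lambda=1/(r_ns)$, the roots of \eqref{quad} have the same limits.

Since $0<\omega_+<1$, there is $\delta>0$ with $\max(\abs{\Theta_n},\abs{\Theta_{n+1}})\ge\delta$ for all $n$. If $\abs{\Theta_{j-1}}$ and $\abs{\Theta_j}$ are both at least $\delta$, then $\lambda_j$ is given by \eqref{main}. Otherwise $\abs{\Theta_n}<\delta$ for $n=j-1$ or $n=j$, and \eqref{quad} applies with this $n$.
\end{proof}

Apart from its last paragraph, the proof of (iii) is valid for any $p$.

\subsection{Proof of Theorem~\ref{T4}}
1. Suppose that $\Gamma$ is analytic, $V$ satisfies (C), and $\omega_\pm>0$. Put $d(z)=\dist(z,\Gamma)$. We claim that
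\begin{equation}\label{low}
\int_{K\cap\{d\ge1/n\}}w\abs f^2dm\ge c\norm f_w^2\ge c'\sigma_n\norm f^2_{\Fc^2},\qquad f\in\Pc_n .
\end{equation}
The Green function $g$ of $\Omega$ with pole at infinity continues harmonically across $\Gamma$. The function $\abs f^2e^{-2ng}$ is subharmonic in the enlarged domain, including infinity. So $e^{-2nt}\int_{g=t}\abs f^2\abs{\nabla g}\abs{dz}$ is non-increasing in $t$. Comparing the layers $-C/n<g<0$ and $-2C/n<g<-C/n$ gives the first inequality. For the second, the compression of $T_{\abs V}$ to $\Pc_n$ has determinant $D_n(w)/Z_n\ge cA_n$. The product of its $n-1$ largest eigenvalues is at most $e_{n-1}(0)\le CA_{n-1}$.

2. Suppose also that, for some $\alpha>0$,
\begin{equation}\label{small}
s_n(T_V)\le Cn^{-\alpha}\sigma_n\quad\text{for infinitely many }n .
\end{equation}
Put $U=\frac12\abs V\min(1,Ld^\alpha)$, with $L$ a large constant. By \eqref{low}, for large $n$ the form of $T_U$ on $\Pc_n$ is bounded below by $\Lambda_n=cLn^{-\alpha}\sigma_n$, with $c$ independent of $L$. Split $\Pc_n$ into two subspaces on which the form of $T_V$ is non-negative and non-positive. This shows that $T_{V+U}$ and $T_{-V+U}$ together have at least $n$ eigenvalues in $[\Lambda_n,\infty)$.

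If $\lambda_j^+(T_{\pm V+U})\sim\lambda_j^+(T_{\pm V})$ for both signs, then $s_n(T_V)\ge\Lambda_n/2$ for all large $n$. For large $L$ this contradicts \eqref{small}. So one of the pairs $(\pm V+U,\pm V)$ has the required property. It remains to obtain \eqref{small} with $\alpha=1/2$ for two discs, and with $\alpha=1$ for $p=3$.

3. Let $V=\pm1$ on two disjoint equal discs symmetric about the origin. By Theorem~\ref{T3}(ii), \eqref{small} holds with $\alpha=1/2$ for odd $n$. This proves (i).

4. Consider the discs $D_+=\{\abs u\le\frac13\}$ and $D_-=\{\abs{u-1}\le\frac13\}$. Let $K$ be the preimage of $D_+\cup D_-$ under $u=z^2$. It has three components, and $z_0=0$. Let $V=We^{\abs z^2}$, where $W=\pm\abs z^2$ for $z^2\in D_\pm$.

The moment matrix of $W$ splits into an even and an odd block. Up to a factor $\frac12$, these are the moment matrices in the variable $u$ of the weights $\pm1$ and $\pm\abs u$ on $D_\pm$. For these two weights $\omega_+=1/2$. The values of $b$ are $0$ and
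\[
\frac1{2\kappa}\int\log\abs u\,d\nu_{(1,-1)}=-\frac14,
\]
because the potential of $\nu_{(1,-1)}$ equals $\kappa/2$ on $D_+$.

Let $n$ be divisible by $4$. Both blocks then have even order and are non-resonant. By \eqref{twist} for the blocks, $D_n(W)/D_n(w)$ stays away from zero. By \eqref{twist} for $K$, so does $\Theta_n$.

In $D_{n+1}(W)$ and $D_{n+2}(W)$ the even block has odd order. The substitution $u\mapsto1-u$ changes the sign of its form, so its determinant is zero. By \eqref{en1}, $e_{n+j}(\pi)=O(A_{n+j}/n)$ for $j=1,2$. On the circle $\abs t=\delta n/\sigma_{n+1}$ we therefore have
\[
\sum_{j\ne n}\abs{e_j(\pi)t^{j-n}}\le A_n\bigl(C(\delta+\delta^2+\delta^3)+o(1)\bigr).
\]
For small $\delta$ this is less than $\abs{e_n(\pi)}$. By Rouch\'e's theorem, $s_{n+1}<\sigma_{n+1}/(\delta n)$. This is \eqref{small} with $\alpha=1$, and (ii) follows. \qed

\section{An application to the Landau Hamiltonian}\label{S5}

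Let $H=(-i\partial_1+x_2)^2+(-i\partial_2-x_1)^2-2+V$ in $L^2(\R^2)$, so that the lowest Landau level is $0$. Fix $a\in(0,2)$ and put $V^\pm=V\pm\frac12\abs V$. By \cite[Theorem~4.1 and Section~4.3]{PR}, for $0<\lambda<a$,
\begin{gather*}
N_-(\lambda;V)\le N((-\infty,-\lambda);H)\le N_-(\lambda;V^-)+C,\\
N_+(\lambda;V^-)-C\le N((\lambda,a);H)\le N_+(\lambda;V^+)+C,
\end{gather*}
where $N(I;H)$ is the number of eigenvalues of $H$ in $I$. If $V$ satisfies (A), then so do $V^\pm$, with the same $K$ and the same signs. Theorem~\ref{T2} gives the following.

\begin{theorem}
If $V$ satisfies \textup{(A)}, then, as $\lambda\to+0$,
\[
N((-\infty,-\lambda);H)=\omega_-\mathfrak n(\lambda)+O(1),\qquad
N((\lambda,a);H)=\omega_+\mathfrak n(\lambda)+O(1).
\]
\end{theorem}

\end{document}
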